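# Bosonization of the Hubbard chain from its Bethe wave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the small-momentum matrix elements of the electron densities between Bethe eigenstates of the repulsive Hubbard chain of length $L$. For every $U>0$ and all densities $0<m<n<1$, a density mode acts as a one-pair pseudoparticle operator weighted by the dressed charge, with error $O(\ln L/L)$. Matrix elements involving $r\ge2$ pairs are $O(L^{1-r})$. This holds for every mode of momentum $O(1/L)$, away from the pseudo-Fermi points as well as at them, and in states with a small finite density of excitations. The two bosonic algebras, their right and left equations of motion, and their generators in terms of electrons follow. No bosonization or conformal hypothesis is used.

---

Haldane [1] recognized Luttinger liquids among the models solvable by the Bethe ansatz from the form of their low-energy spectra. For the Hubbard chain in a magnetic field these spectra are those of two bosons, mixed by a dressed-charge matrix [2]. Carmelo, Castro Neto, and Campbell [3] carried this picture over to operators. They argued that the electron density at the smallest momentum, $k=\pm2\pi/L$, creates a single "pseudoparticle" pair out of the ground state, with an amplitude given by the dressed charge. That relation was inferred from a Landau-liquid description and was not computed from eigenfunctions. Later operator formulas at general $U$ were matched to critical exponents [4] or rest on a postulated structure of form factors [5]. The rigorous renormalization-group results require small $U$ [6]. Microscopic calculations exist for one-component models [7,8], and in the Lieb–Liniger gas the small-momentum amplitude is indeed the dressed charge [8]. We know of no such calculation for the Hubbard chain.

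In this letter we prove the relation of Ref. [3] at all couplings, with error bounds. We also extend it from one mode acting on one state to all small-momentum modes acting between excited states. The proof reduces certain Hubbard overlaps to those of the $gl(2|1)$ model, for which Hutsalyuk *et al.* found a determinant [9], and then evaluates that determinant near the diagonal. That the Lieb–Wu equations also arise from this superalgebra was noticed by Göhmann [10]. The use of a twist to generate form factors, and the determination of a rational function from its residues, go back to Korepin, Izergin, and Smirnov [11].

We consider
$$H=-\sum_{x,\sigma}(c^\dagger_{x+1\sigma}c_{x\sigma}+\text{h.c.})+4u\sum_x n_{x\uparrow}n_{x\downarrow},\qquad U=4u>0,$$
on a ring of $L$ sites, with $N$ electrons of which $M$ have spin down. The density modes are $\rho_\sigma(k)=\sum_xe^{ikx}n_{x\sigma}$, with $k=2\pi\ell/L$. We allow a phase $t_\sigma=e^{i\theta_\sigma}$ when an electron circles the ring; physical states have $\theta_\sigma=0$. Put $z_j=e^{ik_j}$, $s_j=\sin k_j$, $\vartheta_p(x)=2\arctan(x/pu)$, and
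$$Z_c(\lambda)=L\lambda+\sum_a\vartheta_1(\sin\lambda-\Lambda_a),\qquad Z_s(\lambda)=\sum_j\vartheta_1(\lambda-s_j)-\sum_a\vartheta_2(\lambda-\Lambda_a).$$
The Lieb–Wu equations [12] are
$$Z_c(k_j)=Lq_j+\theta_\uparrow,\qquad Z_s(\Lambda_a)=Lq_a+\theta_\downarrow-\theta_\uparrow, \tag{1}$$
with $Lq_j/2\pi\in\mathbb Z+M/2$ and $Lq_a/2\pi\in\mathbb Z+(N-M+1)/2$. The $q_j$ and $q_a$ are the pseudomomenta of the $c$ and $s$ pseudoparticles.

For $x_1\le\dots\le x_N$ the eigenfunction [13] takes values in $(\mathbb C^2)^{\otimes N}$ and reads
$$\Psi(x)=\sum_{\tau\in S_N}\operatorname{sgn}\tau\;A(s_{\tau1},\dots,s_{\tau N})\prod_jz_{\tau j}^{x_j}. \tag{2}$$
The component of $A(s_1,\dots,s_N)$ with down spins in slots $y_1<\dots<y_M$ is
$$\sum_{\tau\in S_M}\prod_{a<b}\frac{\Lambda_{\tau a}-\Lambda_{\tau b}-2iu}{\Lambda_{\tau a}-\Lambda_{\tau b}}\prod_a\Big[\prod_{j<y_a}(s_j-\Lambda_{\tau a}+iu)\prod_{j>y_a}(s_j-\Lambda_{\tau a}-iu)\Big]. \tag{3}$$
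Exchanging $s_j$ and $s_{j+1}$ multiplies $A$ by
$$Y_j=\frac{(s_j-s_{j+1})\Pi_j+2iu}{s_j-s_{j+1}+2iu},$$
where $\Pi_j$ swaps two neighboring spins. Hence $\Psi$ is antisymmetric in the spins of electrons on the same site, and it vanishes when three electrons meet. Scalar products are sums over ordered $x$, with a weight $1/2$ for each equality $x_j=x_{j+1}$. Equations (1) express the twisted periodicity of $\Psi$.

Fix Fermi rapidities $0<Q<\pi$ and $0<B<\infty$. Let $\varrho_c,\varrho_s$ solve the Lieb–Wu integral equations on $[-Q,Q]$ and $[-B,B]$, and extend them to all real arguments by those equations. Both are strictly positive (Theorem 1 and Lemma 3 of the second paper in Ref. [12]). The density $n$ goes from 0 to 1 as $Q$ goes from 0 to $\pi$, and $n_\downarrow$ goes from 0 to $n/2$ as $B$ goes from 0 to $\infty$. By continuity, every density and magnetization with $0<m<n<1$ occurs.

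With $K_p=\vartheta_p'/2\pi$, the dressed charges solve
$$\begin{aligned}\xi_{c\sigma}(x)&=\delta_{\sigma\uparrow}+\int_{-B}^BK_1(x-y)\xi_{s\sigma}(y)\,dy,\\ \xi_{s\sigma}(x)&=\delta_{\sigma\downarrow}-\delta_{\sigma\uparrow}+\int_{-\sin Q}^{\sin Q}K_1(x-y)\xi_{c\sigma}(y)\,dy-\int_{-B}^BK_2(x-y)\xi_{s\sigma}(y)\,dy.\end{aligned} \tag{4}$$
The argument is $\sin k_j$ in the $c$ band and $\Lambda_a$ in the $s$ band. Let $T_1$ and $T_2$ denote convolution with $K_1$ over $|y|<B$ and over $|y|>\sin Q$, respectively. Since $K_2=K_1*K_1$, Eqs. (4) become
$$\xi_{c\sigma}=\delta_{\sigma\uparrow}+T_1\xi_{s\sigma},\qquad \xi_{s\sigma}=\delta_{\sigma\downarrow}-T_2\xi_{c\sigma}.$$
Both $T=T_1T_2$ and $T=T_2T_1$ preserve positivity and have sup norm below one. The solution is therefore unique, and $(1+T)^{-1}1=(1-T^2)^{-1}(1-T1)>0$. Thus
$$\xi_{c\uparrow},\ \xi_{c\downarrow},\ \xi_{s\downarrow}>0,\qquad \xi_{s\uparrow}<0. \tag{5}$$

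Let $p_\alpha(\lambda)=2\pi\int_0^\lambda\varrho_\alpha$ for $\alpha=c,s$. The pseudo-Fermi seas are $|q|\le p_c(Q)$ and $|q|\le p_s(B)$. Fix any $Q_1\in(Q,\pi)$ and $B_1>B$. Consider configurations $\mathbf q$ of pseudomomenta, distinct within each band, with $|q_j|\le p_c(Q_1)$ and $|q_a|\le p_s(B_1)$. Let $L\delta$ be one plus the number of levels whose occupation differs from that of the seas. We call $\mathbf q$ *admissible* if $\delta\le\delta_0$, where $\delta_0>0$ is a small constant independent of $L$.

Our result is the following. *Every admissible $\mathbf q$ has a real solution of (1) with $\Psi\ne0$. For the root $\lambda$ carrying pseudomomentum $q$ in band $\alpha$, the number*
$$\xi_{\alpha\sigma}(q)=Z_\alpha'(\lambda)\,\partial\lambda/\partial\theta_\sigma \tag{6}$$
*equals the solution of (4) at that root, up to $O(\delta)$. Order the roots increasingly, put $|\mathbf q\rangle=\Psi/\|\Psi\|$, and identify this state with the correspondingly ordered product of fermion operators $b^\dagger_{q\alpha}$. Let the admissible configuration $\tilde{\mathbf q}$ arise from $\mathbf q$ by moving $r$ pseudoparticles into empty levels, each by at most $D$ levels, with total momentum transfer $k\neq0$. If $r=1$ and the move is $q\to q+k$ in band $\alpha$, then*
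$$\langle\tilde{\mathbf q}|\rho_\sigma(k)|\mathbf q\rangle=\xi_{\alpha\sigma}(q)\,\langle\tilde{\mathbf q}|b^\dagger_{q+k,\alpha}b_{q\alpha}|\mathbf q\rangle+O(\ln L/L). \tag{7}$$
*If $r\ge2$, then*
$$\langle\tilde{\mathbf q}|\rho_\sigma(k)|\mathbf q\rangle=O(L^{1-r}). \tag{8}$$
*The constants depend only on $u,Q,B,Q_1,B_1,r,D$.*

The proof has four steps. The first is to locate the roots. Let $\mu$ label all $N+M$ roots $\lambda_\mu$, in increasing order within each band, and let $Z'_\mu=Z'_\alpha(\lambda_\mu)$. The Jacobian $G$ of Eqs. (1) has entries
$$G_{jl}=Z_j'\delta_{jl},\quad G_{ja}=-\vartheta_1'(s_j-\Lambda_a),\quad G_{aj}=G_{ja}\cos k_j,\quad G_{ab}=Z'_a\delta_{ab}+\vartheta_2'(\Lambda_a-\Lambda_b).$$
At the trial points $p_\alpha^{-1}(q_\mu)$, a sum of a $C^1$ function over roots, divided by $L$, equals its integral over the sea up to $O(\delta)$. So Eqs. (1), divided by $L$, hold up to $O(\delta)$, and $Z'_\alpha/L=2\pi\varrho_\alpha+O(\delta)$.

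After column $\mu$ is divided by $Z'_\mu$, $G$ becomes $1-\mathcal K_L$. Here $\mathcal K_L$ is a Riemann sum for the integral operator $\mathcal K$ of (4), written in the variables $k$ and $\Lambda$. A null vector of $1-\mathcal K$ would solve the homogeneous version of (4), so $1-\mathcal K$ is invertible by the Fredholm alternative. The operator $\mathcal K_L$ maps bounded sequences to $C^1$ functions, on which it differs from $\mathcal K$ by $O(\delta)$. Hence $1+(1-\mathcal K)^{-1}\mathcal K_L$ inverts $1-\mathcal K_L$ up to $O(\delta)$, and $(G/L)^{-1}$ is bounded in sup norm.

The second derivatives of Eqs. (1), divided by $L$, are bounded in that norm too. The contraction principle then gives a unique solution within $O(\delta)$ of the trial points. It is analytic in complex twists $|\theta_\sigma|\le1$ and real for real twists. Differentiating (1) in $\theta_\sigma$ gives the Riemann-sum version of (4), which proves the claim about (6).

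Since $G_{\mu\nu}-Z'_\mu\delta_{\mu\nu}=O(1)$, we also have
$$(G^{-1})_{\mu\nu}=\delta_{\mu\nu}/Z'_\mu+O(L^{-2}). \tag{9}$$
Give each root of $\tilde{\mathbf q}$ the label of the pseudoparticle it comes from, and let $\ell_\mu$ be the number of levels that pseudoparticle has moved. Interpolating the pseudomomenta linearly and using (9), we obtain at zero twist
$$\tilde\lambda_\mu-\lambda_\mu=\frac{2\pi\ell_\mu}{Z'_\mu}+O(L^{-2}),\qquad \sum_\mu|\tilde\lambda_\mu-\lambda_\mu|=O(1/L). \tag{10}$$
For $\mu\ne\nu$ in the same band, $\tilde\lambda_\mu$ and $\lambda_\nu$ carry different pseudomomenta, so
$$|\tilde\lambda_\mu-\lambda_\nu|\ge\text{const}\,|\mu-\nu|/L. \tag{11}$$
A small twist moves each root by $O(|\theta|/L)$ and preserves (11).

The second step removes the lattice from the overlap. From now on the ket $\Psi$ is untwisted, and the bra $\tilde\Psi$ has a twist $\theta$ for the single species $\sigma$. Let $\Omega(\theta)=\langle\tilde\Psi|\Psi\rangle$ on the sites $1,\dots,L$. The bra is given by (2) and (3) with $\tilde z^{-x}$ in place of $z^x$ and with $u\to-u$. We denote its amplitude by $\tilde A^*$.

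Each term of $\Omega$ is a sum of $\prod_j w_j^{x_j}$, where $w_j$ is a ratio $z/\tilde z$. Write it in terms of the $N+1$ gaps between the electrons and the ends, whose total is fixed, and expand the generating function in partial fractions. This gives $N+1$ terms. In each, an initial group of electrons is summed over $x\ge1$ and the remaining group over $x\le L$, every geometric series being replaced by its rational sum. Periodicity moves the second group to $x\le0$, at the cost of a factor $\kappa_{\sigma'}=t_{\sigma'}^{-1}$ for each electron of spin $\sigma'$.

This leads us to define a rational matrix $\mathcal S(\tilde z|z)$ on spin space. For arbitrary spin vectors $A,\tilde A^*$, extended to other orderings by the matrices $Y_j$, let $\tilde A^*\mathcal SA$ be the sum of $\tilde\Psi^*\cdot\Psi$ over ordered $x\in\mathbb Z^N$, with the weight $\kappa$ for each electron at $x\le0$. A gap between electrons contributes $\tfrac12(1+W)/(1-W)$. The gap next to the cut contributes $W/(1-W)$ on the right and $1/(1-W)$ on the left. Here $W$ is the product, over the electrons beyond the gap, of $w$ on the right and of $1/w$ on the left.

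Define $\mathcal S^0(\tilde s|s)$ in the same way, with plane waves $e^{isx}$ and integrals over half-lines. These are the wave functions of the Gaudin–Yang gas. Put
$$C=\det\frac{z_j}{\tilde z_i-z_j},\qquad C^0=\det\frac{i}{s_j-\tilde s_i},\qquad \mathcal P=\mathcal S/C,\qquad\mathcal P^0=\mathcal S^0/C^0.$$
We claim that
$$\mathcal P(\tilde z|z)=\mathcal P^0(\tilde s|s)\qquad\text{if }\kappa_\uparrow=1\text{ or }\kappa_\downarrow=1. \tag{12}$$
The proof uses four properties shared by the two sides.

(i) *Exchange.* By construction $\mathcal S(\dots z_{j+1},z_j\dots)Y_j=-\mathcal S$, and likewise for the bra. Since $Y_j=1$ at $z_j=z_{j+1}$, $\mathcal S$ vanishes whenever two $z$'s coincide. The same holds for $\mathcal S^0$ when two $s$'s coincide.

(ii) *Poles.* Apart from the simple poles of the $Y$'s, which lie at $s_j-s_l+2iu=0$ with $j<l$ for the ket, each half-line sum has poles only at $z_j=\tilde z_i$. Indeed, the residue at $W=1$ for a block of at least two electrons is proportional to the residue of the half-line sum of that block alone. By the Schrödinger equation, the energy difference $E-\tilde E$ times this sum equals a boundary term. In the boundary term one electron is pinned, so it has no pole at $W=1$. For two or more electrons $E-\tilde E$ does not vanish identically on $W=1$, so the residue is zero. The continuum argument is identical. By Cauchy's determinant formula and (i), the only poles of $\mathcal P$ and $\mathcal P^0$ at finite nonzero $z$ are therefore those of the $Y$'s.

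(iii) *Recursion.* The pole at $z_N=\tilde z_N$ arises when this electron is the rightmost or the leftmost one. The two cases give $\pm1/(1-w)$ times the form for $N-1$ electrons. Also $C_N\sim C_{N-1}/(1-w)$. Hence
$$\mathcal P_N\big|_{z_N=\tilde z_N}=\mathcal P_{N-1}\otimes1-\tilde{\mathcal Y}^{-1}(\kappa\otimes\mathcal P_{N-1})\mathcal Y,$$
where $\mathcal Y$ and $\tilde{\mathcal Y}$ are the products of $Y$'s that carry the last electron to the front. In the continuum $1/(1-w)$ becomes $i/(s-\tilde s)$ in both places, so $\mathcal P^0$ obeys the same recursion.

(iv) *Growth.* Term by term, $\mathcal S=O(z_j)$ as $z_j\to0$ and $\mathcal S=O(1)$ as $z_j\to\infty$, while $\mathcal S^0=O(1/s_j)$. So $\mathcal P$ and $\mathcal P^0$ are bounded in both limits. Moreover, both tend to zero as $z_j\to\infty$ if electron $j$ of the ket has a spin $\sigma'$ with $\kappa_{\sigma'}=1$.

To see the last statement, note that $Y\to\Pi$, so this electron keeps its spin. On the left, the factors between it and the cut tend to $1,\tfrac12,\tfrac12,\dots$. On the right they tend to $-1,-\tfrac12,-\tfrac12,\dots$. In both cases it is pinned, with all electrons between it and the cut, to site 0. By antisymmetry of the bra, at most one other electron, of opposite spin $\bar\sigma'$, can sit there.

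Let $I_0$ and $I_1$ be the sums with none and with one such electron, omitting the $\kappa$'s of site 0. The left terms add up to $\kappa_{\sigma'}(I_0+\kappa_{\bar\sigma'}I_1)$. The right terms add up to $-(I_0+\kappa_{\bar\sigma'}I_1+\tfrac12I_1)+\tfrac12I_1$. The total is proportional to $\kappa_{\sigma'}-1$. In the continuum only terms with electron $j$ next to the cut contribute at order $1/s_j$, and they give the same factor.

We now prove (12) by induction on $N$, starting from $\mathcal P_0=\mathcal P^0_0=1$. Let $v$ be the product vector with $N_1$ spins of one kind followed by $N_2\le N_1$ of the other. If $N_1=N_2$, let the first kind have $\kappa=1$. By (i), $\mathcal Pv$ and $\mathcal P^0v$ are symmetric in the first $N_1$ variables. By (ii), their poles in $z_j$, for $j\le N_1$, can then involve only the last $N_2$ variables. By (iv),
$$\prod_{l>N_1}(s_j-s_l+2iu)\,(\mathcal P-\mathcal P^0)v$$
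is a Laurent polynomial in $z_j$ with exponents in $[-N_2,N_2]$, and in $[-N_2,N_2-1]$ if $N_1=N_2$. Unless it vanishes identically, it has fewer than $N$ zeros in $\mathbb C\setminus\{0\}$. But by (i), (iii), and the induction hypothesis it vanishes at all $N$ points $\tilde z_i$. So it is zero.

By (i), $\mathcal P-\mathcal P^0$ then annihilates all vectors obtained from such $v$ by reordering with the $Y$'s. These span the spin space for generic $s$, because $Y\to\Pi$ for widely separated $s$. This proves (12).

By (5) and (6), $\tilde k_j\neq k_j$ and $\tilde\Lambda_a\ne\Lambda_a$ for small real $\theta\ne0$. The half-line sums are then regular by (ii) and (11), and
$$\Omega(\theta)=C\,\tilde A^*\mathcal P^0A. \tag{13}$$

The third step evaluates (13). In the notation of Ref. [9], take $c=2iu$, fermionic roots $s_j$, bosonic roots $\Lambda_a+iu$, $r_1=1$, and twist $\operatorname{diag}(t_\downarrow,t_\uparrow,1)$. With $r_3(s)=e^{isL}$ this is the Gaudin–Yang gas [14].

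The normalization follows by iterating the coproduct formulas of Ref. [15] (Theorems 3.1 and 3.2) along a chain of fundamental sites and taking the continuum limit. Up to a constant, the algebraic Bethe vector is (2)–(3), with plane waves $e^{isx}$, divided by $\prod_{j<l}(s_j-s_l)\prod_{j,a}(s_j-\Lambda_a+iu)$. The dual vector is our bra with the same divisor in its own variables, times $\prod_jr_3(\tilde s_j)$.

The algebraic and the coordinate scalar products are both Laurent polynomials in the exponentials $e^{is_jL}$ and $e^{i\tilde s_jL}$, with rational coefficients. So they remain equal when these exponentials are replaced by arbitrary numbers. Choose the numbers to satisfy the first-level Bethe equations. The coordinate overlap then equals $C^0\tilde A^*\mathcal P^0A$, by the argument of the second step.

Proposition 3.1 and Sec. 3.2 of Ref. [9] give this twisted scalar product as a determinant of order $N+M$ with a diagonal $N\times N$ block. Eliminating that block, their result reads in our variables
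$$\tilde A^*\mathcal P^0A=c_\theta\,\Phi\prod_l\omega(\tilde s_l)\;\det_{a,b}\Big[\mathcal N_{ab}-\sum_l\frac{g_a(\tilde s_l)h_b(\tilde s_l)}{F_c'(\tilde s_l)\,\omega(\tilde s_l)}\Big]. \tag{14}$$
Here $c_\theta\neq0$ is analytic in $\theta$ and otherwise depends only on $N,M,u$. With $d=\tilde\Lambda_a-\Lambda_b$,
$$F_c(x)=\prod_j\frac{x-\tilde s_j}{x-s_j},\qquad F_s(x)=\prod_a\frac{x-\tilde\Lambda_a}{x-\Lambda_a},\qquad\omega(x)=1-t_\uparrow\frac{F_s(x+iu)}{F_s(x-iu)},$$
$$g_a(x)=\frac{t_\uparrow}{t_\downarrow}\frac{2uF_s(x+iu)}{(x-\tilde\Lambda_a)^2+u^2},\qquad h_b(x)=F_c(\Lambda_b-iu)\Big[\frac1{\Lambda_b-x+iu}+\frac{t_\downarrow}{x-\Lambda_b+iu}\Big],$$
$$\mathcal N_{ab}=F_s(\Lambda_b-2iu)\Big[\frac{1-e^{i\varphi_b}}{id}+\frac i{d+2iu}-\frac{ie^{i\varphi_b}}{d-2iu}\Big],$$
$$\Phi=\frac{\prod_{j,a}(s_j-\Lambda_a+iu)(\tilde s_j-\tilde\Lambda_a+iu)\,\prod_{a,b}(\Lambda_a-\Lambda_b+2iu)}{\prod_{a<b}(\Lambda_a-\Lambda_b)(\tilde\Lambda_a-\tilde\Lambda_b)}.$$
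The phases compare the counting functions of the two states:
$$\begin{aligned}\varphi_b&=\theta_\uparrow-\theta_\downarrow+(\tilde Z_s-Z_s)(\Lambda_b)=\tilde Z_s(\Lambda_b)-\tilde Z_s(\tilde\Lambda_b)+2\pi\ell_b,\\ \varphi_j&=\theta_\uparrow+(Z_c-\tilde Z_c)(\tilde k_j)=Z_c(\tilde k_j)-Z_c(k_j)-2\pi\ell_j.\end{aligned} \tag{15}$$
In particular $\omega(\tilde s_j)=1-e^{i\varphi_j}$. As a check, take $M=1$ and $\theta_\uparrow=0$. Direct summation of (2) and evaluation of (13)–(14) then both give $\Omega\propto C\,(\tilde\Lambda-\Lambda)^{N-1}(1-e^{-i\theta_\downarrow})$.

Formula (14) has small denominators, since momenta on opposite sides of $\pi/2$ can have nearly equal sines. To remove them, put $\epsilon_j=\tilde s_j-s_j$. Let $X$ be the upper triangular matrix with $X_{jj}=\tilde s_j$ and $X_{jl}=\epsilon_j$ for $j<l$. Then
$$(x-X)^{-1}_{jl}=\frac{\epsilon_j}{(x-\tilde s_j)(x-\tilde s_l)}\prod_{j<i<l}\Big(1+\frac{\epsilon_i}{x-\tilde s_i}\Big),\qquad j<l. \tag{16}$$
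Summing gives $\mathbf 1^T(x-X)^{-1}\epsilon=1/F_c(x)-1$, where $\mathbf 1=(1,\dots,1)^T$. Therefore $\sum_lf(\tilde s_l)/F_c'(\tilde s_l)=\mathbf 1^Tf(X)\epsilon$ for analytic $f$.

Let $\Xi$ be diagonal with entries $z_j/(\tilde z_j-z_j)$. Cauchy's formula gives $C=\hat C\det\Xi$, where
$$\hat C=\prod_{j<l}\Big[1-\frac{(\tilde z_j-z_j)(\tilde z_l-z_l)}{(\tilde z_j-z_l)(\tilde z_l-z_j)}\Big].$$
Absorbing a sign into $c_\theta$, we obtain
$$\Omega(\theta)=c_\theta\,\hat C\,\Phi\,\det\mathcal M,\qquad\mathcal M=\begin{pmatrix}\mathcal N_{ab}&-\mathbf 1^Tg_a(X)\\ \Xi\,h_b(X)\epsilon&-\Xi\,\omega(X)\end{pmatrix}. \tag{17}$$

Equation (14) assumes generic $s$ and $\tilde s$, but (17) does not. The block $G_{ab}$ is positive definite, so the spin equations can be solved under small changes of $s$ and $\tilde s$, and the triangular form of (14) extends by continuity. The entries of $\mathcal M$ are also analytic at $\theta=0$. For $\ell_\mu=0$ this is because (15) turns the apparently singular diagonal terms into divided differences.

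For $\tilde{\mathbf q}=\mathbf q$ and $\theta\to0$ we get $\hat C\to1$ and $\mathcal M\to G^T$. Hence
$$\|\Psi\|^2=c_0\,\Phi\big|_{\tilde\lambda=\lambda}\det G\ne0. \tag{18}$$
This is the norm conjectured by Göhmann and Korepin [16], up to a constant that we do not need.

The fourth step is the limit $L\to\infty$. Shift the window $1,\dots,L$ by one site. This multiplies $\Omega$ by $e^{-i(\tilde P-P)}$, where $P$ is the total momentum. By periodicity it also turns $\Omega$ into $\langle\tilde\Psi|e^{-i\theta n_{1\sigma}}|\Psi\rangle$. For $k\ne0$ it follows that
$$\Omega(0)=0,\qquad\langle\tilde\Psi|\rho_\sigma(k)|\Psi\rangle=iL(1-e^{ik})\,\Omega'(0)=2\pi\ell\,[1+O(1/L)]\,\Omega'(0). \tag{19}$$

We estimate $\mathcal M$ at $\theta=0$. By (10), $\varphi_\mu=O(1/L)$, and $F_c,F_s=1+O(1/L)$ at a fixed distance from the real axis. Integrate (16) on a fixed contour around $[-1,1]$. For $f=\omega,g_a,h_b$ this gives
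$$f(X)_{jl}=O(|\epsilon_j|\sup|f|)\ \ (j<l),\quad[f(X)\epsilon]_j=\epsilon_j[f(\tilde s_j)+O(1/L)],\quad[\mathbf 1^Tf(X)]_l=f(\tilde s_l)+O(1/L).$$
Here $\sup|\omega|=O(1/L)$ and $\Xi_j\epsilon_j=-i\cos k_j+O(1/L)$. Put $\eta_j=e^{i\varphi_j/2}$ and $\eta_b=F_s(\Lambda_b-2iu)e^{i\varphi_b/2}$. Using (10), (11), (15), and $e^{i\varphi}-1=i\varphi e^{i\varphi/2}[1+O(\varphi^2)]$, we find
$$\mathcal M_{\mu\mu}=\begin{cases}\eta_\mu G_{\mu\mu}+O(1/L),&\ell_\mu=0,\\ O(1),&\ell_\mu\ne0,\end{cases}\qquad\mathcal M_{\mu\nu}=G_{\nu\mu}+O\Big(\frac1{|\mu-\nu|}\Big)\quad(\mu\ne\nu). \tag{20}$$
For complex $\theta$ in a small fixed disc, the same formulas give $\mathcal M_{\mu\nu}=O\big(L/(1+|\mu-\nu|)\big)$. By Cauchy's estimate, $\partial_\theta\mathcal M_{\mu\nu}$ obeys this bound at $\theta=0$.

Divide row $\mu$ of $\mathcal M$ by the value of $\eta_\mu Z'_\mu$ at $\theta=0$, and call the result $\hat{\mathcal M}$. Let $\hat G$ be $G^T$ with row $\mu$ divided by $Z'_\mu$. Split both matrices into blocks labeled 0 for the unmoved roots and 1 for the $r$ moved roots. By (9), $\hat G^{-1}$ and $\hat G_{00}^{-1}$ differ from the identity by $O(1/L)$ entrywise. Jacobi's identity then gives $\det\hat G_{00}=[1+O(1/L)]\det\hat G$.

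By (20), $\mathcal E=\hat{\mathcal M}_{00}-\hat G_{00}$ has diagonal entries $O(L^{-2})$ and off-diagonal entries $O\big(1/(L|\mu-\nu|)\big)$. So the trace of $\hat G_{00}^{-1}\mathcal E$ is $O(\ln L/L)$, and its squared Hilbert–Schmidt norm is $O(1/L)$. Therefore
$$\det\hat{\mathcal M}_{00}=[1+O(\ln L/L)]\det\hat G. \tag{21}$$
The row sums of $|\mathcal E|$ are $O(\ln L/L)$, so $\hat{\mathcal M}_{00}^{-1}$ is bounded in sup norm. It too differs from the identity by $O(1/L)$ entrywise.

Now consider the $r\times r$ matrix
$$\Sigma(\theta)=\hat{\mathcal M}_{11}-\hat{\mathcal M}_{10}\hat{\mathcal M}_{00}^{-1}\hat{\mathcal M}_{01}.$$
At $\theta=0$, the blocks $\hat{\mathcal M}_{11}$, $\hat{\mathcal M}_{10}$, and $\hat{\mathcal M}_{01}$ have entries $O(1/L)$. The derivative $\hat{\mathcal M}'$ has entries $O(1)$ and absolute row and column sums $O(\ln L)$. Differentiating term by term gives
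$$\Sigma(0)=O(1/L),\qquad\Sigma'(0)=\hat{\mathcal M}_{11}'(0)+O(\ln L/L). \tag{22}$$
Thus $(\det\Sigma)'(0)=O(L^{1-r})$.

For $r=1$ we need the single entry of $\hat{\mathcal M}_{11}'(0)$. If a $c$ root moves, then $\mathcal M_{jj}=(e^{i\varphi_j}-1)/(e^{i(\tilde k_j-k_j)}-1)$, and (15) gives $\varphi_j'=\xi_{c\sigma}(q)+O(1/L)$. If an $s$ root moves, the relevant term is $(1-e^{i\varphi_b})/id$, and $\varphi_b'=-\xi_{s\sigma}(q)+O(1/L)$. In both cases (10) yields
$$\hat{\mathcal M}_{11}'(0)=\frac{\xi_{\alpha\sigma}(q)}{2\pi\ell}+O(1/L). \tag{23}$$

It remains to collect the prefactors. Since $\Omega(0)=0$, only the derivative of $\det\Sigma$ contributes to $\Omega'(0)$. From (17), (18), and (21),
$$\frac{\Omega'(0)}{\|\Psi\|\,\|\tilde\Psi\|}=\chi\,[1+O(\ln L/L)]\,(\det\Sigma)'(0),\qquad\chi=\hat C\,\frac{\Phi}{\Phi|_{\tilde\lambda=\lambda}}\,\frac{\|\Psi\|}{\|\tilde\Psi\|}\prod_\mu\eta_\mu. \tag{24}$$
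By (10) and (11), $\hat C$ is bounded, and $\hat C=1+O(1/L)$ if $r=1$. By (9) and (10), the Jacobians of the two states satisfy $\det G/\det\tilde G=1+O(1/L)$.

Put $\Theta=\sum_{a,j}\vartheta_1(\Lambda_a-s_j)$, which equals $L\sum_aq_a$ by (1). From (15),
$$\prod_\mu\eta_\mu=e^{i(\tilde\Theta-\Theta)/2}\prod_b|F_s(\Lambda_b+2iu)|.$$
The ratio of the $\Phi$'s supplies a second phase $e^{i(\tilde\Theta-\Theta)/2}$. The two phases multiply to one, because $\tilde\Theta-\Theta\in2\pi\mathbb Z$.

The remaining moduli combine to
$$\prod_{a,b}\frac{|\Lambda_a-\tilde\Lambda_b+2iu|}{|\Lambda_a-\Lambda_b+2iu|^{1/2}\,|\tilde\Lambda_a-\tilde\Lambda_b+2iu|^{1/2}}=1+O(L^{-2}),$$
since the terms of first order in $\tilde\Lambda-\Lambda$ cancel. The Vandermonde factors in $\Phi$ leave the sign of the permutation that sorts the $\tilde\Lambda_a$. Sorting the $\tilde k_j$ gives a similar sign, since $\tilde\Psi$ is antisymmetric in them. Together these are the fermionic sign of $b^\dagger_{q+k,\alpha}b_{q\alpha}$.

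Equations (19) and (22)–(24) now give (7) and (8), which completes the proof. The same estimates show that $\langle\tilde{\mathbf q}|\mathbf q\rangle=O(L^{-r})$ also when the momentum transfer is zero.

The conservation laws and the bosonization follow directly. Define the current modes by $[H,\rho_\sigma(k)]=2\sin(k/2)\,j_\sigma(k)$. Their matrix elements are those of $\rho_\sigma(k)$ multiplied by $(\tilde E-E)/[2\sin(k/2)]$. By (9) and (10), a single move changes the energy by $v_\alpha(q)k+O(L^{-2})$, where $v_\alpha(q)=\partial E/\partial q$ is bounded. This gives the entries of Table 1.

Call a state *low-lying* if its pseudoparticle and pseudohole excitations lie within a fixed number of levels of the right ($\iota=+1$) and left ($\iota=-1$) pseudo-Fermi points. A *sector* is fixed by the net number of pseudoparticles at each of the four points. In a sector $\delta=O(1/L)$. Let $\xi_{\alpha\sigma}$ and $\iota v_\alpha$ denote the limiting values at those points. The matrix $\xi$ is the dressed-charge matrix in the spin basis, and (5) shows that all its entries are nonzero and that $\det\xi>0$.

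Let $\hat\rho_{\alpha\iota}(k)=\sum_qb^\dagger_{q+k,\alpha}b_{q\alpha}$, with $q$ near the point $(\alpha,\iota)$. As for any fermions, these obey
$$[\hat\rho_{\alpha\iota}(-k),\hat\rho_{\alpha'\iota'}(k')]=\iota\ell\,\delta_{\alpha\alpha'}\delta_{\iota\iota'}\delta_{kk'}$$
on low-lying states. For every fixed $\ell\ne0$, and between any two low-lying states of a sector, we have proved
$$\rho_\sigma(k)=\sum_{\alpha,\iota}\xi_{\alpha\sigma}\,\hat\rho_{\alpha\iota}(k)+O\Big(\frac{\ln L}L\Big),\qquad j_\sigma(k)=\sum_{\alpha,\iota}\iota v_\alpha\xi_{\alpha\sigma}\,\hat\rho_{\alpha\iota}(k)+O\Big(\frac{\ln L}L\Big). \tag{25}$$
For $v_\alpha\neq0$ this can be inverted, which expresses each bosonic generator through electron operators:
$$\hat\rho_{\alpha\iota}(k)=\frac12\sum_\sigma(\xi^{-1})_{\sigma\alpha}\Big[\rho_\sigma(k)+\frac{\iota}{v_\alpha}\,j_\sigma(k)\Big]+O\Big(\frac{\ln L}L\Big). \tag{26}$$
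Each of these four combinations obeys its own equation of motion,
$$[H,\hat\rho_{\alpha\iota}(k)]=\iota v_\alpha k\,\hat\rho_{\alpha\iota}(k)+O(L^{-2}).$$
On the filled seas and at $k=2\pi\iota/L$, only the branch $\iota$ acts. The first of Eqs. (25) then reduces to Eq. (4) of Ref. [3], with $\mathcal U=\xi^{-1}$.

All the statements above are unconditional. They concern matrix elements between real-root eigenstates, which span the space in which Ref. [3] works. We have not proved that these states exhaust the low-energy spectrum. If they do, as is expected at generic densities, the first of Eqs. (25) also holds in norm.

To be precise, let $E_0$ and $P_0$ be the energy and momentum of the filled seas. Suppose that, for each $R$, the eigenvectors with the same $N,M$, energy below $E_0+R/L$, and momentum within $R/L$ of $P_0$ are combinations of low-lying states of that sector. The double commutator $[\rho_\sigma(-k),[H,\rho_\sigma(k)]]$ has norm $O(1/L)$. In the resulting sum rule for a low-lying state $|\mathbf q\rangle$, the negative terms total $O(1/L)$ by the hypothesis and (25). So $\rho_\sigma(k)|\mathbf q\rangle$ has weight $O(1/R)$ above $E_0+R/L$, and (25) determines the rest. Letting $L\to\infty$ and then $R\to\infty$ gives
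$$\Big\|\Big[\rho_\sigma(k)-\sum_{\alpha,\iota}\xi_{\alpha\sigma}\hat\rho_{\alpha\iota}(k)\Big]|\mathbf q\rangle\Big\|\to0.$$

**References**

[1] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); Phys. Lett. A **81**, 153 (1981).

[2] F. Woynarovich, J. Phys. A **22**, 4243 (1989); H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991).

[3] J. M. P. Carmelo, A. H. Castro Neto, and D. K. Campbell, Phys. Rev. Lett. **73**, 926 (1994).

[4] D. C. Cabra *et al.*, arXiv:cond-mat/0008333, Appendix B.

[5] K. K. Kozlowski and E. Ragoucy, arXiv:1601.04475.

[6] G. Benfatto, P. Falco, and V. Mastropietro, arXiv:1303.3681 and arXiv:1303.3684.

[7] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, arXiv:0903.2916 and arXiv:1003.4557.

[8] J. De Nardis and M. Panfil, arXiv:1611.00194 and arXiv:1712.06581. For the hydrodynamic prediction see B. Doyon and H. Spohn, SciPost Phys. **3**, 039 (2017).

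[9] A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, and N. A. Slavnov, arXiv:1606.03573.

[10] F. Göhmann, Nucl. Phys. B **620**, 501 (2002).

[11] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); A. G. Izergin and V. E. Korepin, *ibid.* **94**, 67 (1984); F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory* (World Scientific, 1992).

[12] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); Physica A **321**, 1 (2003), arXiv:cond-mat/0207529.

[13] F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper, and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005), Chap. 3.

[14] A. Hutsalyuk, B. Pozsgay, and L. Pristyák, arXiv:2009.13203.

[15] J. Fuksa, SIGMA **13**, 015 (2017), arXiv:1611.00943.

[16] F. Göhmann and V. E. Korepin, arXiv:cond-mat/9908114.

**TABLE**

| Transition | $\rho_\uparrow(k)$ | $\rho_\downarrow(k)$ | $j_\sigma(k)$ | Remainder |
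|---|---|---|---|---|
| one $c$ pair at $q$ | $\xi_{c\uparrow}(q)>0$ | $\xi_{c\downarrow}(q)>0$ | $v_c(q)\,\xi_{c\sigma}(q)$ | $O(\ln L/L)$ |
| one $s$ pair at $q$ | $\xi_{s\uparrow}(q)<0$ | $\xi_{s\downarrow}(q)>0$ | $v_s(q)\,\xi_{s\sigma}(q)$ | $O(\ln L/L)$ |
| $r\ge2$ pairs | 0 | 0 | 0 | $O(L^{1-r})$ |

TABLE 1. Matrix elements of the density and current modes between admissible Bethe states that differ by moves of bounded length, for $U>0$ and $0<m<n<1$. The fermionic sign of $b^\dagger_{q+k,\alpha}b_{q\alpha}$ is omitted.
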